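# The Cost of Demand Privacy in Coded Caching with a Large Library

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much demand privacy against colluding users costs in a shared-link caching system with $K$ users and a large library of $N$ files. For linear function retrieval (LFR), the cost is significant only when the cache size $M$ is below one file. In that regime we give a private scheme with load $N(1-M)+KM^2$. We prove that this load is optimal for LFR, up to an additive $O(K\sqrt{K/N})$, among all codes with linear delivery and arbitrary, possibly nonlinear, placement. For such codes and every $M\in[0,N]$, privacy therefore adds $(1-M)^+\big(N-K(1+M)\big)$ to the optimal load, up to the same error. For single file retrieval (SFR), the scheme is asymptotically within one file of the optimum in the same class, and SFR can be strictly cheaper than LFR. For unrestricted codes we prove a converse that recovers essentially half of the term $KM^2$.

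## I. Introduction

In the caching model of Maddah-Ali and Niesen (MAN) [1], a server fills the caches of $K$ users before knowing their demands, and later serves all demands with one broadcast. The optimal load is known within a factor of about 2, and for large libraries it is known asymptotically when $K\le5$ [2]. The MAN load is also achievable when users demand linear combinations of the files [3].

These schemes disclose the demands. Demand privacy was formalized in [4], and schemes based on virtual users were analyzed in [4], [5]. Yan and Tuninetti [6] required privacy against any coalition of users and for every realization of the library. Their privacy key scheme is optimal within a factor of 6.3707. Later work found exact tradeoffs, some under weaker privacy notions, for two users [7], [10] and for very small caches [8], [9]. Schemes built from private information retrieval (PIR) appear in [11].

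A multiplicative gap does not say what privacy costs. Privacy keys take one file of memory, which hardly affects the load when $M\ge1$ and $N$ is large. For $M<1$, however, privacy raises the load from about $K$ to order $N$. In this regime, for $N\gg K\gg1$, the bounds of [6] are

$$N(1-M)+K\big(1-\sqrt{1-M}\big)^2\ \lesssim\ R\ \le\ N(1-M)+KM .$$

We show that neither is tight.

### A. Paper Contributions

- We give a private scheme with load $N(1-M)+KM^2$ for all $N$, $K$ and $M\le1$ (Theorem 1).
- For linear delivery and arbitrary placement, we prove a matching converse for LFR (Theorem 2) and a converse within one file for SFR (Theorem 3).
- For this class of codes, we deduce the cost of privacy at every cache size (Theorem 5), the whole large-library LFR tradeoff for $K\le5$, and a strict separation between LFR and SFR.
- We give a converse for unrestricted codes that improves on [6] when $N$ is large (Theorem 4).

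### B. Limitations

The matching converse assumes linear delivery, as in the privacy key and virtual user schemes. For unrestricted codes, a gap of up to about $KM^2/2$ remains. We do not solve the non-private problem, and the new scheme has very large subpacketization.

### C. Paper Organization

Section II defines the model. Section III gives the scheme and Section IV the converses. Section V compares the bounds, and Section VI concludes. The remaining proofs are in the Appendix.

### D. Notation

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. Logarithms are in base $q$. All entropies are divided by the file length $B$, and $|A|=\dim A/B$ for a vector space $A$. Constants in $O(\cdot)$ are absolute.

## II. System Model

We use the model of [6]. The library $W\in\mathbb F_q^{N\times B}=\mathbb F_q^N\otimes\mathbb F_q^B$ is uniform, and its rows $W_1,\dots,W_N$ are the files. For $d\in\mathbb F_q^N$, let $W_d=d^{\mathsf T}W$.

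**Placement Phase.** The server draws private randomness $P$. User $k$ stores a function $Z_k$ of $(P,W)$ with at most $MB$ symbols.

**Delivery Phase.** The demands $D=(d_1,\dots,d_K)$ are uniform on $\mathcal D^K$. Here $\mathcal D=\mathbb F_q^N$ for LFR, and $\mathcal D$ is the set of unit vectors for SFR. The variables $P,D,W$ are independent. The server sends a function $X$ of $(P,D,W)$ with at most $RB$ symbols. We require

$$H(W_{d_k}\mid X,d_k,Z_k)=0\quad\text{for all }k\in[K],\tag{1}$$

$$I(d_{[K]\setminus\mathcal S};X,d_{\mathcal S},Z_{\mathcal S}\mid W)=0\quad\text{for all }\mathcal S\subseteq[K].\tag{2}$$

For $K\ge2$, the case $\mathcal S=\emptyset$ follows from the others [6, Remark 1]. The infimum of $R$ over all $B$ and all codes is denoted $R^*_{\rm L}(M)$ for LFR and $R^*_{\rm F}(M)$ for SFR.

**Definition 1.** A code has *linear delivery* if $P=(P_0,\Xi)$, where $\Xi$ is a uniform vector of pads independent of $P_0$, and $X=(Q,Y,Y')$, where:

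- the header $Q$ is a function of $(P_0,D)$;
- $Y$ is a linear function of $W$ that is determined by $Q$;
- the encrypted part $Y'$ is linear in $(W,\Xi)$, with coefficients depending arbitrarily on $(P_0,D)$, and is uniform given $(P_0,D,W)$. Its length $\kappa_QB$ is determined by $Q$.

The cache functions are unrestricted. The optimal loads in this class are denoted $R^{\rm lin}_{\rm L}(M)$ and $R^{\rm lin}_{\rm F}(M)$. The optimal LFR load in this class without condition (2) is $R_0^{\rm lin}(M)$.

All these functions are nonincreasing, and they are convex by memory sharing.

## III. Superposed Key Scheme

### A. Main Result

**Theorem 1.** For all $N$, $K$ and $M\in[0,1]$, both $R^{\rm lin}_{\rm F}(M)$ and $R^{\rm lin}_{\rm L}(M)$ are at most $N(1-M)+KM^2$.

The cache stores the sum of a privacy key and a second coded word. A user obtains its demand in three parts.

| Fraction of the demand | Obtained from | Total load |
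|---|---|---|
| $1-M$ | uncoded packets of all files | $N(1-M)$ |
| $M(1-M)$ | cached packets whose key those packets cancel | $0$ |
| $M^2$ | a transmission masked by the other cached packets | $KM^2$ |

### B. The Scheme

By monotonicity it suffices to treat rational $M=j/m$. Let $\mathcal D_0=\mathcal D\cup\{0\}$ and $\mathcal A=\mathcal D_0^K$. Split each file into equal packets $W_n(\omega,r)$, indexed by $\omega\in[m]^{\mathcal A}$ and $r\in[m]$. For $a=(a_1,\dots,a_K)\in\mathcal A$, let $\sigma_a$ be the map on indices that exchanges $\omega_a$ and $r$.

For a permutation $\pi$ of $\mathcal D_0$, a vector $p\in\mathbb F_q^N$ and $r\le j$, define

$$T_k^{\pi,p}(\omega,r)=W_p(\omega,r)+\sum_{a\in\mathcal A:\ \omega_a>j}W_{\pi(a_k)}\big(\sigma_a(\omega,r)\big).\tag{3}$$

**Placement Phase.** The server draws all $\pi_k$ and $p_k$ independently and uniformly. User $k$ stores $T_k^{\pi_k,p_k}(\omega,r)$ for all $\omega$ and all $r\le j$.

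**Delivery Phase.** Let $p_k'=p_k+d_k$. Let $\pi_k'$ be $\pi_k$ followed by the transposition of $0$ and $d_k$. Define $b\in\mathcal A$ by

$$b_k=\pi_k^{-1}(d_k)=(\pi_k')^{-1}(0).$$

The server sends:

1. the header $(\pi_k',p_k')_{k\in[K]}$;
2. all packets $W_n(\omega,r)$ with $\omega_b>j$;
3. for each $k$, the packets $T_k^{\pi_k',p_k'}(\omega,r)$ with $\omega_b\le j$ and $r\le j$.

**Proof of Correctness.** User $k$ computes $b$, $\pi_k$ and $p_k$ from the header and $d_k$. Part 2 gives the packets of $W_{d_k}$ with $\omega_b>j$.

Consider a cached packet with $\omega_b>j$. For $a\ne b$, the map $\sigma_a$ does not change coordinate $b$. Hence part 2 gives every term of (3) except the one with $a=b$, which is $W_{d_k}(\sigma_b(\omega,r))$. As $(\omega,r)$ varies, these are all the packets of $W_{d_k}$ whose coordinate $b$ is at most $j$ and whose last index exceeds $j$. The user now knows every packet of $W_{d_k}$ with last index above $j$.

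Finally, let $\omega_b\le j$ and $r\le j$. Since $\pi_k'(a_k)-\pi_k(a_k)\in\{0,d_k,-d_k\}$, the difference

$$T_k^{\pi'_k,p'_k}(\omega,r)-T_k^{\pi_k,p_k}(\omega,r)$$

equals $W_{d_k}(\omega,r)$ plus a signed sum of packets $W_{d_k}(\sigma_a(\omega,r))$. Each of these has last index $\omega_a>j$ and is already known. Thus the user recovers the rest of $W_{d_k}$.

**Proof of Privacy.** Fix $\mathcal S$. The pairs $(\pi_k',p_k')$ with $k\notin\mathcal S$ are uniform and jointly independent of $\big(D,W,(\pi_k,p_k)_{k\in\mathcal S}\big)$. The view $(X,d_{\mathcal S},Z_{\mathcal S})$ is a function of these pairs, $W$, $d_{\mathcal S}$ and $(\pi_k,p_k)_{k\in\mathcal S}$. This collection is independent of $d_{[K]\setminus\mathcal S}$, which gives (2).

**Performance.** The cache size is $j/m=M$. Parts 2 and 3 have loads $N(1-M)$ and $KM^2$, and the header length does not grow with $B$. This proves Theorem 1. ∎

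**Remark 1 (Origins).** The first term of (3) is the privacy key of [6]. The sum is a MAN-type multicast message, in a product indexing like that of [13], with the roles of cache and broadcast exchanged. Unlocking small coded caches by broadcasting packets of all files goes back to [14], [15]. What is new is that the two words share the same memory, and that the transposition hides the demand.

## IV. Converse and Optimality

### A. New Converse Bounds

**Theorem 2 (LFR).** For all $N$, $K$ and $M\in[0,1]$,

$$R^{\rm lin}_{\rm L}(M)\ge N(1-M)+KM^2-O\big(K\sqrt{K/N}\big).$$

**Theorem 3 (SFR).** For fixed $K$ and $M\in[0,1]$,

$$\liminf_{N\to\infty}\big[R^{\rm lin}_{\rm F}(M)-N(1-M)\big]\ \ge\ \frac{\big(((K+1)M-1)^+\big)^2}{K+1}\ >\ KM^2-1 .$$

**Theorem 4 (Unrestricted codes).** Let $N,K\ge2$, $\ell\in[N]$ and $b=\min\{\ell,K\}$. Then

$$R^*_{\rm L}(M)\ge R^*_{\rm F}(M)\ge\ell(1-M)+b\Big(1-\big(\tfrac b{b+1}\big)^{N-\ell}\Big).$$

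In particular, for $N\ge2K+1$ and $M\le1$, we have $R^*_{\rm F}(M)\ge N(1-M)+\frac12KM^2-\frac18$.

Theorems 3 and 4 are proved in Appendices B and C.

To prove Theorem 2, we attach one family of extremal subspaces to the caches and another to the broadcast. Privacy forces the second family to lie almost inside the first, and decodability then bounds the load. The subspaces are those of a Harder–Narasimhan filtration, or principal partition [16], [17]. We stabilize them by revealing a random number of files, a device used in [18].

### B. Three Lemmas

For a subspace $A\subseteq\mathbb F_q^{N\times B}$, let $W/A$ be the coset of $A$ containing $W$. For a random variable $U$, put

$$i_U(A)=I(U;W\mid W/A)=H(U\mid W/A)-H(U\mid W).$$

**Lemma 1.** The function $i_U$ is nondecreasing, vanishes at $0$, and is submodular:

$$i_U(A+A')+i_U(A\cap A')\le i_U(A)+i_U(A').$$

In the next two lemmas, $V$ ranges over one of two lattices. The first consists of the subspaces of $\mathbb F_q^B$. The second consists of the $N$-tuples of such subspaces, with $|V|=\frac1N\sum_n|V_n|$. For a function $h$ on the lattice, let

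$$\phi_h(t)=\max_V\{t|V|-h(V)\}.$$

We call $V$ *$\epsilon$-optimal for $(h,t)$* if $t|V|-h(V)\ge\phi_h(t)-\epsilon$, and *optimal* if this holds with $\epsilon=0$.

**Lemma 2.** Let $h$ be submodular, and suppose that

$$h(V)-h(V')\le f(V)-f(V')+\epsilon_0\quad\text{whenever }V'\subseteq V.$$

If $E$ is $\epsilon_1$-optimal for $(h,t)$ and $S$ is $\epsilon_2$-optimal for $(f,s)$, then

$$(t-s)\big(|S|-|S\cap E|\big)\le\epsilon_0+\epsilon_1+\epsilon_2 .$$

**Lemma 3.** Let $h,f$ be random nonnegative functions vanishing at $0$. Let $E_t$ be optimal for $(h,t)$ and $S_s$ optimal for $(f,s)$. Put

$$w(t)=\mathbb E|E_t|,\qquad c(t)=\mathbb E\,h(E_t),\qquad v(s)=\mathbb E|S_s|.$$

Fix $\eta\in(0,1)$ and let $s(t)=t-\eta(t+K)$. Let $\alpha>0$, let $\beta,\kappa,\mu,\gamma\ge0$, and let $e$ be a nonnegative function. Suppose that $\mathbb E\,\phi_f(s)\ge\mu s-\gamma$ for $s\ge0$, and that

$$v(s(t))\le\min\Big\{w(t),\ \frac{c(t)+\kappa+\beta}{\alpha}\Big\}+e(t)\quad\text{whenever }s(t)\ge0.\tag{4}$$

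Then, for $0<t_0\le\alpha$ and $\rho(t)=\min\{1,t_0^2/t^2\}$,

$$\gamma+\kappa\ \ge\ \mu\,s(2t_0)-\frac{t_0^2+2\beta t_0}{\alpha}-\int_0^\infty e(t)\rho(t)\,dt .$$

The lemmas are proved in Appendix A.

### C. Proof of Theorem 2

**Preliminaries.** By (2) with $\mathcal S=\emptyset$, the header $Q$ has the same law under every demand vector. This is our only use of privacy.

Entropies below are computed for fixed $(P_0,D)$. The symbol $\mathbb E$ averages over $P_0$ and our auxiliary choices. Let $C$ be the kernel of the map $W\mapsto Y$, and put

$$Z=Z_{[K]},\qquad\kappa=\mathbb E\kappa_Q,\qquad\Gamma=R-N(1-M)-\kappa .$$

Given $X$, the library is uniform on a coset of $C$. Since $R\ge\kappa_Q+N-|C|$,

$$\mathbb E|C|\ge NM-\Gamma.\tag{5}$$

By (1),

$$0\le H(Z_k\mid X,W_{d_k})\le M-H(W_{d_k}\mid X).\tag{6}$$

Let $\epsilon_0=\sum_kH(Z_k\mid X,W_{d_k})$ and $W_D=(W_{d_1},\dots,W_{d_K})$. Then $H(Z\mid X,W_D)\le\epsilon_0$, so

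$$H(Z\mid W)\le\kappa_Q+\epsilon_0.\tag{7}$$

Suppose that $A'\subseteq A$ and that $W/A$ determines $W_D$. Bounding $I(Z;W/A'\mid W/A)$ by $I(X,Z;W/A'\mid W/A)$ gives

$$i_Z(A)-i_Z(A')\le i_X(A)-i_X(A')+\epsilon_0.\tag{8}$$

**Step 1: a subspace on which the broadcast is small.** Let $g_1,\dots,g_N$ be a uniformly random basis of $\mathbb F_q^N$, independent of $Q$. Let $\Theta_\ell\subseteq\mathbb F_q^N$ be the annihilator of $g_1,\dots,g_\ell$. Put $C_\ell=C\cap(\Theta_\ell\otimes\mathbb F_q^B)$ and

$$u(\ell)=\mathbb E\,H(W_{g_{\ell+1}}\mid X,W_{g_1},\dots,W_{g_\ell})=\mathbb E\,|g_{\ell+1}^{\mathsf T}C_\ell| .$$

The sequence $u$ is nonincreasing by exchangeability. Because the law of $Q$ does not depend on the demands, (6) gives $u(0)\le M$. By the chain rule, $\mathbb E|C_\ell|=\sum_{r=\ell}^{N-1}u(r)$. Hence (5) yields

$$0\le\sum_{r=0}^{N-1}\big(M-u(r)\big)\le\Gamma,\qquad M-u(\ell)\le\frac{\Gamma}{N-\ell}.\tag{9}$$

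In particular, $R\ge N(1-M)$.

Put $L=\lfloor N/4\rfloor$. We may assume that $L\ge K$, $\Gamma\le K$ and $\mu:=M-K/L>0$, since otherwise the theorem is immediate. Define

$$f_\ell(V)=i_X(\Theta_\ell\otimes V),\qquad h_\ell(V)=i_Z(\Theta_\ell\otimes V).$$

Both are nonincreasing in $\ell$. By linearity,

$$f_\ell(V)=(N-\ell)|V|-|C\cap(\Theta_\ell\otimes V)|.\tag{10}$$

By (9), some $\ell<L$ satisfies $u(\ell)-u(\ell+1)\le\Gamma/(L(N-L))$. For this $\ell$, take $V=g_{\ell+1}^{\mathsf T}C_\ell$, so that $\mathbb E|V|=u(\ell)\ge\mu$.

For $r>\ell+1$, the space $V\cap g_r^{\mathsf T}C_\ell$ contains

$$g_{\ell+1}^{\mathsf T}\{x\in C_\ell:(g_r-g_{\ell+1})^{\mathsf T}x=0\}.$$

This space has expected size $u(\ell+1)$, because $(g_1,\dots,g_\ell,g_r-g_{\ell+1},g_{\ell+1})$ is distributed as $(g_1,\dots,g_{\ell+2})$. Thus $g_r^{\mathsf T}C_\ell$ has expected size at most $u(\ell)-u(\ell+1)$ modulo $V$.

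An element $x\in C_\ell$ lies in $\Theta_\ell\otimes V$ exactly when $g_r^{\mathsf T}x\in V$ for all $r>\ell$. Therefore (9) and (10) give

$$\mathbb Ef_\ell(V)\le\sum_{r=\ell}^{N-1}\big(u(\ell)-u(r)\big)+N\big(u(\ell)-u(\ell+1)\big)\le\Gamma+\frac{2K}L=:\gamma .$$

By monotonicity in $\ell$,

$$\mathbb E\,\phi_{f_\ell}(s)\ge\mu s-\gamma\qquad(\ell\ge L,\ s\ge0).\tag{11}$$

For $0\le s\le N-\ell$, equation (10) and $f_\ell\ge0$ give $s|V|-f_\ell(V)\le s|C_\ell|/(N-\ell)$ for every $V$. Hence

$$\mathbb E\,\phi_{f_\ell}(s)\le sM\qquad(\ell\le3L,\ 0\le s\le L).\tag{12}$$

**Step 2: revealing the demanded functions changes little.** Draw $P_0$, the basis, and a uniform $J\in\{L,\dots,2L-1\}$ independently. Set $d_k=g_{J+k}$. By privacy, $Q$ is still independent of the basis and $J$. Write

$$f=f_J,\qquad f'=f_{J+K},\qquad h=h_J,\qquad h'=h_{J+K}.$$

Let $\eta=\sqrt{K/N}$, and fix $t\le L$ with $s=s(t)\ge0$. Put

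$$\epsilon_1=\phi_{h'}(t)-\phi_h(t),\qquad\epsilon_2=\phi_{f'}(s)-\phi_f(s).$$

For a nondecreasing sequence $(x_\ell)$, telescoping gives $\mathbb E(x_{J+K}-x_J)\le\frac KL(x_{3L}-x_L)$. We bound the three errors as follows.

- Since $t-K\le\phi_{h_\ell}(t)\le t$, we have $\mathbb E\epsilon_1\le K^2/L$.
- By (11) and (12), $\mathbb E\epsilon_2\le\frac KL\big(sK/L+\gamma\big)\le4K^2/L$.
- By (6) and (9), $\mathbb E\epsilon_0\le K^2/N$.

Thus $\epsilon:=\epsilon_0+\epsilon_1+\epsilon_2$ satisfies $\mathbb E\epsilon\le6K^2/L$.

**Step 3: the extremal subspaces are almost nested.** Let $E$ be optimal for $(h,t)$ and $S$ optimal for $(f,s)$. Put $T=S\cap E$ and $\delta=|S|-|T|$.

Since $h'\le h$ and $f'\le f$, the space $E$ is $\epsilon_1$-optimal for $(h',t)$, and $S$ is $\epsilon_2$-optimal for $(f',s)$. By Lemma 1 and (8), Lemma 2 applies to $h'$ and $f'$. It gives

$$(t+K)\,\delta\le\epsilon/\eta.\tag{13}$$

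In particular,

$$|S|\le|E|+\frac{\epsilon}{\eta K}.\tag{14}$$

**Step 4: decoding.** Let $A=\Theta_J\otimes T$. The demands are linearly independent on $\Theta_J$, so $H(W_D\mid W/A)=K|T|$. By (7) and (1),

$$h(E)+\kappa_Q+\epsilon_0\ \ge\ H(Z\mid W/A)\ \ge\ H(W_D\mid X,W/A)\ =\ K|T|-\big(f(T)-f'(T)\big).$$

Now $f(T)\le f(S)$ and $s|T|-f'(T)\le s|S|-f(S)+\epsilon_2$. Hence $f(T)-f'(T)\le s\delta+\epsilon_2$. With (13), this gives

$$K|S|\le h(E)+\kappa_Q+2\epsilon/\eta.\tag{15}$$

**Step 5: integration.** Taking expectations in (14) and (15) gives (4) with $\alpha=K$, $\beta=0$ and $e(t)=12K/(\eta L)$ for $t\le L$. For $t>L$, (4) holds trivially with $e(t)=1$.

Apply Lemma 3 with $t_0=K\mu$. Since $\int_0^\infty\rho=2t_0\le2K$ and $\int_L^\infty\rho\le K^2/L$,

$$R-N(1-M)+\frac{2K}L=\gamma+\kappa\ \ge\ K\mu^2-3\eta K-\frac{25K^2}{\eta L}.$$

Finally, $K\mu^2\ge KM^2-2K^2/L$, and all error terms are $O(K\sqrt{K/N})$. ∎

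### D. The Cost of Privacy

**Theorem 5.** For $N\ge K$ and every $M\in[0,N]$,

$$R^{\rm lin}_{\rm L}(M)-R^{\rm lin}_0(M)=(1-M)^+\big(N-K(1+M)\big)+O\big(K\sqrt{K/N}\big).$$

*Proof.* Uncoded transmission and the cut-set bound of [1] give

$$K-\frac{KM}{\lfloor N/K\rfloor}\le R_0^{\rm lin}(M)\le K.$$

For $M\le1$, the claim now follows from Theorems 1 and 2.

For $M\ge1$, we use the key argument of [6]. Take any non-private code with cache size $M-1$, and add $W_{p_k}$ to cache $k$, with the $p_k$ independent and uniform. Announce the masked demands $p_k+d_k$ and serve them with the given code. The resulting code is correct and has linear delivery. It is private because the masked demands are uniform and independent of $D$. Repeating the code makes the added header negligible. By convexity,

$$0\le R^{\rm lin}_{\rm L}(M)-R_0^{\rm lin}(M)\le R_0^{\rm lin}(M-1)-R_0^{\rm lin}(M)\le R_0^{\rm lin}(0)-R_0^{\rm lin}(1)\le\frac{2K^2}N.\qquad∎$$

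The argument for $M\ge1$ also applies to unrestricted codes.

Let $r_{\rm MAN}$ be the lower convex envelope of the points $\big(\frac{tN}K,\frac{K-t}{t+1}\big)$, $t=0,\dots,K$.

**Corollary 1.** For $K\le5$ and $N\to\infty$, uniformly in $M\in[0,N]$,

$$R^{\rm lin}_{\rm L}(M)=r_{\rm MAN}(M)+(1-M)^+\big(N-K(1+M)\big)+o(1).$$

*Proof.* A linear non-private LFR code achieves $r_{\rm MAN}$ [3, Theorem 1]. For $K\le5$, the optimal non-private SFR load is $r_{\rm MAN}-o(1)$, uniformly in $M$ [2, Theorem 3]. Apply Theorem 5. ∎

**Corollary 2.** For fixed $K$ and $M=1/(K+1)$,

$$\lim_{N\to\infty}\big[R^{\rm lin}_{\rm L}(M)-R^{\rm lin}_{\rm F}(M)\big]=\frac K{(K+1)^2}>0 .$$

*Proof.* By Theorems 1–3, it suffices to achieve $N(1-M)$ for SFR. We use an MDS construction of the kind in [9].

Encode each file with a $(2K,K+1)$ MDS code over an extension field. For each file, independently assign $K$ distinct uniformly random coded packets to the users. User $k$ stores the sum of its $N$ packets, together with their indices. The indices take negligible space, which suffices by continuity of the tradeoff.

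For file $n$, send a uniformly random set of $K$ coded packets, subject to containing the packet of user $k$ exactly when that user does not demand file $n$. Each user cancels the other files from its cache and obtains a $(K+1)$-th packet of its own file.

By symmetry, given a coalition's indices and demands, each transmitted set is uniform among the sets consistent with them, whatever the other demands are. The code is therefore private, and its load is $NK/(K+1)$. ∎

## V. Performance Comparison

The following table evaluates the bounds at $(N,K,M)=(30,10,\tfrac12)$. Both converse values hold for unrestricted codes.

| Bound | Load |
|---|---|
| Virtual user scheme [5] | 23.18 |
| Privacy key scheme [6] | 20 |
| Superposed key scheme (Theorem 1) | 17.5 |
| Converse of Theorem 4 | 16.37 |
| Converse of [6] | 15.86 |

The new scheme saves $KM(1-M)$ over the load $N(1-M)+KM$. When $K$ is proportional to $N$, this is a constant fraction of the load.

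## VI. Conclusions

For a large library and linear delivery, the optimal private LFR load below one file of cache is $N(1-M)+KM^2$, and above one file privacy is asymptotically free. The converse uses only privacy against an observer of the broadcast, so protection against coalitions has no further asymptotic cost. Whether nonlinear delivery can reduce the term $KM^2$ remains open.

## Appendix

### A. Proofs of the Lemmas

*Proof of Lemma 1.* Only submodularity needs proof. Given $W/(A+A')$, the cosets $W/A$ and $W/A'$ are independent, and together they are equivalent to $W/(A\cap A')$. Their joint information about $U$ is therefore at least the sum of their separate informations:

$$i_U(A+A')-i_U(A\cap A')\ge2i_U(A+A')-i_U(A)-i_U(A').\qquad∎$$

*Proof of Lemma 2.* Let $\delta=|S|-|S\cap E|=|S+E|-|E|$. Then

$$t\delta-\epsilon_1\le h(S+E)-h(E)\le h(S)-h(S\cap E)\le f(S)-f(S\cap E)+\epsilon_0\le s\delta+\epsilon_2+\epsilon_0.\qquad∎$$

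*Proof of Lemma 3.* The function $\phi_h$ is convex and piecewise linear, and it vanishes for $t\le0$. For almost every $t$, we have $|E_t|=\phi_h'(t)$ and $h(E_t)=t\phi_h'(t)-\phi_h(t)$. Hence there is a measure $\nu$ on $[0,\infty)$ of mass at most 1 such that, almost everywhere,

$$w(t)=\nu([0,t]),\qquad c(t)=\int_{[0,t]}\tau\,d\nu(\tau).$$

Likewise, $v$ is the derivative of $\Phi=\mathbb E\phi_f$. For $s<0$ we have $v(s)=\Phi(s)=0$, so both hypotheses extend to negative $s$.

The function $-\rho'$ is a probability density with mean $2t_0$. Integrating by parts,

$$\int_0^\infty v(s(t))\rho(t)\,dt=\frac1{1-\eta}\int_0^\infty\Phi(s(t))\,(-\rho'(t))\,dt\ \ge\ \mu\,s(2t_0)-\gamma.\tag{16}$$

Let $t_1=(2t_0-\alpha)^+\le t_0$, so that $\int_{t_1}^\infty\rho=\min\{2t_0,\alpha\}$. In (4), use the first entry of the minimum for $t\le t_1$ and the second for $t>t_1$. The left side of (16) is then at most

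$$\int\Big[(t_1-\tau)^++\frac\tau\alpha\int_{\max\{\tau,t_1\}}^\infty\rho\Big]d\nu(\tau)+\kappa+\frac{2\beta t_0}\alpha+\int_0^\infty e\rho .$$

The bracket equals $2t_0-\alpha$ for $\tau<t_1$, equals $\tau(2t_0-\tau)/\alpha$ for $t_1\le\tau\le t_0$, and equals $t_0^2/\alpha$ for $\tau>t_0$. In each case it is at most $t_0^2/\alpha$. ∎

### B. Proof of Theorem 3

Equations (5)–(8) also hold for SFR. Identify a tuple $V=(V_1,\dots,V_N)$ with the subspace $\bigoplus_nV_n$, keeping the notation $|V|=\frac1N\sum_n|V_n|$. Let $f=i_X$ and $h=i_Z$.

Let $V_n^*$ be the projection of $C$ onto file $n$. Every header can occur when user 1 demands file $n$, so (6) gives $|V_n^*|=H(W_n\mid X)\le M$. Since $f(V^*)=N|V^*|-|C|\ge0$, equation (5) gives

$$0\le\mathbb Ef(V^*)\le\Gamma,\qquad\mathbb E|V^*|\ge M-\Gamma/N .$$

This proves the theorem for $M\le1/(K+1)$. From now on, assume that $M>1/(K+1)$, that $\Gamma\le K$, and that $N$ is large. Then $\mathbb E\phi_f(s)\ge\mu s-\Gamma$ with $\mu=M-K/N$.

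Choose distinct files $n,n'$ uniformly at random. For a tuple $V$, let $V^\circ$ be $V$ with components $n$ and $n'$ replaced by $0$. Fix $\eta\in(0,1)$ and $t$ with $s=s(t)\ge0$. Let $E$ be optimal for $(h,t)$, chosen as a function of $P_0$. Let $A$ be $E^\circ$ with component $n$ replaced by $\mathbb F_q^B$.

Fix $k$. Let user $k$ demand file $n$, and let all other users demand file $n'$. The header is independent of $(n,n')$, so $\mathbb E\epsilon_0\le K^2/N$. Let $S$ be optimal for $(f,s)$, chosen as a function of the header. Put $T=S\cap E$ and $\delta=|S|-|T|$.

Apply Lemma 2 to $V\mapsto h(V^\circ)$ and $V\mapsto f(V^\circ)$. Its hypothesis holds by (8). Since $|V|-|V^\circ|\le2/N$, we may take $\epsilon_1=\epsilon_2=2t/N$. Thus

$$(t+K)\,\delta\le(\epsilon_0+4t/N)/\eta.\tag{17}$$

Let $A'$ be $T^\circ$ with component $n$ replaced by $S_n$. Then $A'\subseteq A\cap S$, and $W/A'$ determines $W_{n'}$. Hence

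$$\begin{aligned}H(Z_k\mid Z_{[k-1]},W/A)&\ge H(W_n\mid X,Z_{[k-1]},W/A')\\&\ge H(W_n\mid X,W/A')-\epsilon_0\\&=|S_n|-\big(f(A')-f(T^\circ)\big)-\epsilon_0\\&\ge|S_n|-s(\delta+2/N)-\epsilon_0 .\end{aligned}$$

The last step uses $f(A')\le f(S)$ and the optimality of $S$.

Summed over $k$, the left sides give $H(Z\mid W/A)$, which is at most $H(Z\mid W)+h(E)+1-|E_n|$. Take expectations and use (7) and (17). For fixed $t$ and $\eta$, as $N\to\infty$,

$$Kv(s)\le\kappa+c(t)+1-w(t)+o(1),\qquad v(s)\le w(t)+o(1).$$

So (4) holds with $\alpha=K+1$, $\beta=1$, and an error $e\le1$ that tends to $0$ pointwise. Apply Lemma 3 with $t_0=(K+1)M-1$. By dominated convergence, $\int e\rho\to0$. Letting $N\to\infty$ and then $\eta\to0$ gives

$$\liminf_{N\to\infty}\,(\Gamma+\kappa)\ge2Mt_0-\frac{t_0^2+2t_0}{K+1}=\frac{t_0^2}{K+1}.\qquad∎$$

### C. Proof of Theorem 4

We sharpen the recursion of [6]. The geometric series that results also appears in the converse for PIR with asymmetric traffic [12].

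For $\ell\le a\le N$ and $0\le j\le b$, let $y_j(a)$ be the average of $H(X,Z_{[j]}\mid W_{\mathcal T},d_{[j]})$. The average is over all sets $\mathcal T$ of $a$ files and all choices of distinct demands in $\mathcal T$ for users $1,\dots,j$. Let $z_j(a)$ be the average of $H(Z_{[j]}\mid W_{\mathcal T})$.

Lemma 2 of [6] states that $R+\ell M\ge H(W_{\mathcal T},X,Z_{[b]}\mid d_{[b]})$ for every set $\mathcal T$ of $\ell$ files and every fixed choice of distinct demands in $\mathcal T$. Thus $R+\ell M\ge\ell+y_b(\ell)$.

By (2), fixing the demand of user $j+1$ does not change $y_j(a)$. In particular, $y_j(a)$ is nondecreasing in $j$. For $a<N$ and $j<b$, let user $j+1$ demand a uniformly random file outside $\mathcal T$. Submodularity and (1) give

$$y_j(a)+z_{j+1}(a)\ge z_j(a)+1+y_{j+1}(a+1).$$

Sum over $j<b$, and use $z_0=0$ and $z_b\le y_b$. With $\bar y=\frac1{b+1}\sum_{j=0}^by_j$ and $y_0\le\bar y$, we obtain

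$$\bar y(a)\ge\frac b{b+1}\big(1+\bar y(a+1)\big).$$

Since $\bar y(N)\ge0$,

$$y_b(\ell)\ge\bar y(\ell)\ge\sum_{i=1}^{N-\ell}\Big(\frac b{b+1}\Big)^i=b\Big(1-\big(\tfrac b{b+1}\big)^{N-\ell}\Big).$$

For the last claim, take $N-\ell=\lfloor(K+1)M\rfloor$, so that $b=K$. Bernoulli's inequality gives

$$R-N(1-M)\ge\sum_{i=1}^{N-\ell}\Big(M-\frac i{K+1}\Big)\ge\frac{M\big((K+1)M-1\big)}2\ge\frac{KM^2}2-\frac18.\qquad∎$$
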